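\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Simple zeros of the zeta-function]{A short proof of the bound $19/27$ for simple zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Heath-Brown, building on work of Conrey, Ghosh and Gonek, proved that the Riemann Hypothesis (RH) forces at least $19/27$ of the zeros of the zeta-function to be simple. We give a short proof which uses no result of either paper. Smoothing reduces the problem to one Euler product for each primitive character. The main term is then a residue, and the error term yields to the large sieve, H\"older's inequality and Siegel's theorem.
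\end{abstract}
\maketitle

\section{Introduction}

All the zeros of the Riemann zeta-function are expected to be simple. Write $N(T)$ for the number of zeros $\rho=\beta+i\gamma$ with $0<\gamma<T$, counted with multiplicity, write $N^*(T)$ for the number of simple ones, and put
\[
\kappa^*:=\liminf_{T\to\infty}\frac{N^*(T)}{N(T)}.
\]

Montgomery \cite{M} deduced from RH that $\kappa^*\ge2/3$, a bound now known unconditionally (see \cite{AF,La}). Conrey, Ghosh and Gonek \cite{CGG} reached $19/27$ by mollifying $\zeta'(\rho)$, assuming the Generalised Lindel\"of Hypothesis as well as RH. Bui and Heath-Brown \cite{BHB} dispensed with the extra hypothesis. They take the reduction to character sums, the main terms and the small conductors from \cite{CGG}, and treat the large conductors by Heath-Brown's identity. Recently Xu \cite{X} has obtained $\kappa^*\ge0.7127$ on RH, with the mean values of \cite{CGG,BHB} as an input. Our purpose is to prove the theorem of \cite{BHB} directly from textbook results.

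\begin{theorem}
If RH holds then $\kappa^*\ge19/27$.
\end{theorem}

The plan is that of \cite{CGG}: mollify $\zeta'$, pass to Dirichlet characters, and apply Siegel's theorem, the Vaughan identity and the large sieve. Two changes remove most of the work.

Firstly, we count zeros with a smooth weight. The extra hypothesis in \cite{CGG} serves to bound a sixth moment of $L(\frac12+it,\psi)$. With a smooth weight we may lose any fixed power of $|t|$, and then even the eighth moment is available from the large sieve, as Huxley \cite{H} showed. Thus we do not need Heath-Brown's identity, the decomposition and regrouping of a ninefold convolution, Perron's formula, the P\'olya--Vinogradov inequality or the hybrid large sieve.

Secondly, we make all the coefficients multiplicative at the outset. The divisibility conditions which complicate both the main terms and the error terms in \cite{CGG,BHB} are then absorbed by an Euler product, and both mollified moments come from a single formula. The devices used here are known. Heap, Li and Zhao \cite{HLZ} write $\zeta'/\zeta$ as the derivative of a ratio (see also \cite{BEN}). Our integral representation of the mollifier follows Young \cite{Y} and the treatment of sieve weights by Green and Tao \cite[Appendix D]{GT}.

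Throughout, $T$ is large, $\LL=\log T$, $c=1+1/\LL$, $s=\sigma+it$ and $e(x)=e^{2\pi ix}$. The positive constants $\ep$ (arbitrarily small) and $C$ may change from line to line.

\section{The setup}

Fix $0<\vartheta<1/2$ and real functions $P\in C_c^\infty(-\infty,\vartheta)$ and $W\in C_c^\infty(0,\infty)$. Constants may depend on these. The transforms
\[
\widehat P(z)=\int_{-\infty}^\infty P(x)e^{zx}dx,\qquad
\widetilde W(s)=\int_0^\infty W(x)x^{s-1}dx
\]
are entire, and decay faster than any power in vertical strips. Put $y=T^\vartheta$, $w(t)=W(t/2\pi T)$ and
\[
b(k)=\mu(k)P\Big(\frac{\log k}{\LL}\Big),\qquad
B(s)=\sum_{k\le y}\frac{b(k)}{k^s},\qquad
F(s)=1-\frac{\zeta'(s)B(s)}{\LL}.
\]
We shall evaluate the sum
\[
S=\sum_\rho w(\gamma)F(\rho)F(1-\rho),
\]
in which zeros are counted with multiplicity. At a multiple zero $F(\rho)=1$, and on RH we have $F(\rho)F(1-\rho)=|F(\rho)|^2$, so $S$ controls the number of multiple zeros. This form of the Cauchy inequality argument of \cite{CGG} also appears in \cite{X}. It is our only use of RH.

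For a function $A$ on the line $\sigma=c$ define
\[
\MM(A)=\frac1{2\pi T}\int w(t)\chi(1-s)A(s)B(1-s)\,dt\qquad(s=c+it),
\]
where $\zeta(s)=\chi(s)\zeta(1-s)$.

\begin{lemma}\label{L1}
Let $\lambda=\LL^{-1}\log(t/2\pi)$ and
\[
H_\lambda=\Big(\frac{\zeta'}{\LL\zeta}+\frac\lambda2\Big)\Big(\frac{\zeta'}{\LL}+\lambda\zeta\Big).
\]
Then $S=T\LL\big\{\widetilde W(1)+2\re\MM(H_\lambda F)+o(1)\big\}$.
\end{lemma}

\begin{proof}
Put $f(s)=F(s)F(1-s)$ and $h=\zeta'/\zeta-\chi'/2\chi$. By the functional equation, $(hf)(1-\bar s)=-\overline{(hf)(s)}$. In the region $1-c\le\sigma\le c$, $t\asymp T$, the convexity bound gives $F(s)\ll(yT^{1/2})^{1-\sigma}T^\ep$, and hence $f(s)\ll yT^{1/2+\ep}$. In the same region $h(s)=\sum_{|\gamma-t|\le1}(s-\rho)^{-1}+O(\LL)$, so that $\iint|h|\,d\sigma\,dt\ll T\LL$.

Apply the residue theorem to $hf$ on the rectangle $1-c\le\sigma\le c$, $t_0\le t\le t_1$, where $t_0\asymp T$ lies below the support of $w$ and neither $t_0$ nor $t_1$ is an ordinate. Multiply by $-w'(t_1)$ and integrate over $t_1$. The bottom side disappears because $\int w'=0$. The top side contributes $O(yT^{1/2+\ep})$ because $w'\ll1/T$. Therefore
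\[
S=\frac1\pi\re\int w(t)(hf)(c+it)\,dt+O(yT^{1/2+\ep}).
\]
Since $(\chi'/\chi)(s)=-\lambda\LL+O(1/T)$, on $\sigma=c$ we have
\begin{align*}
h(s)&=\frac{\zeta'}{\zeta}(s)+\frac{\lambda\LL}2+O(T^{-1}),\\
F(1-s)&=1+\chi(1-s)B(1-s)\Big(\frac{\zeta'(s)}{\LL}+\lambda\zeta(s)+O(T^{-1})\Big),
\end{align*}
the latter by differentiating the functional equation. The errors again contribute $O(yT^{1/2+\ep})=o(T)$. The second term of $F(1-s)$ produces $2T\LL\re\MM(H_\lambda F)$. For the term $1$ we expand $(\zeta'/\zeta+\lambda\LL/2)F$ in powers $n^{-s}$. The terms $n\ge2$ contribute $O(\LL^C)$ after one integration by parts, and $n=1$ contributes $(\LL/2\pi)\int w\lambda\,dt=T\LL\widetilde W(1)+O(T)$.
\end{proof}

We shall recover $H_\lambda F$ from a ratio of zeta-functions, for which the next section supplies the following result.

\begin{lemma}\label{L2}
For $|\alpha_1|,|\alpha_2|,|\alpha_3|\le1/2$ and $\re z=0$ let
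\begin{equation}\label{Adef}
A(s)=\frac{\prod_{j=1}^3\zeta(s+\alpha_j/\LL)}{\zeta(s)\zeta(s+z/\LL)},\qquad
R(u)=\frac{u(u+z)}{\prod_{j=1}^3(u+\alpha_j)}.
\end{equation}
Then $\MM(A)\ll(1+|z|)^C$ uniformly, and for fixed $\alpha_j$ and $z$ we have
\begin{equation}\label{limit}
\lim_{T\to\infty}\MM(A)=\frac{\widetilde W(1)}{(2\pi i)^2}\int_{(2)}\widehat P(v)\int_{(1)}\frac{R(u)}{R(v)}\,\frac{e^u}{v-u}\,du\,dv.
\end{equation}
\end{lemma}

\begin{proof}[Deduction of Theorem 1]
Let $\partial_j=\partial/\partial\alpha_j$, and let $H_1$ be $H_\lambda$ with $\lambda$ replaced by $1$. Since
\[
B(s)=\frac1{2\pi i}\int_{(0)}\frac{\widehat P(z)}{\zeta(s+z/\LL)}\,dz\qquad(\sigma=c),
\]
we have
\begin{align*}
H_1&=(\partial_1+\tfrac12)(\partial_2+1)A\big|_{\alpha=0,\,z=0},\\
H_1\frac{\zeta'B}{\LL}&=\frac1{2\pi i}\int_{(0)}\widehat P(z)\,(\partial_1+\tfrac12)(\partial_2+1)\partial_3A\big|_{\alpha=0}\,dz.
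\end{align*}
By Cauchy's formula on the circles $|\alpha_j|=1/2$ and dominated convergence, these operations may be applied to both sides of \eqref{limit}. Moreover $H_\lambda F$ is a polynomial in $\lambda-1=\LL^{-1}\log(t/2\pi T)$, with coefficients obtained from $A$ by operations of the same kind. Lemma \ref{L2} for the weights $W(x)\log x$ and $W(x)\log^2x$ therefore gives $\MM(H_\lambda F)=\MM(H_1F)+O(1/\LL)$.

At $\alpha=0$ the ratio $R(u)/R(v)$ equals $v^2(u+z)/\big(u^2(v+z)\big)$, and each $\partial_j$ multiplies it by $\omega=1/v-1/u$. On moving the $u$-contour to the left we meet only the pole $u=0$. Using $\omega/(v-u)=-1/(uv)$, we find that the two residues are
\[
\res_{u=0}\frac{e^uv(\omega+\frac12)(\omega+1)}{u(v-u)}=-\frac12-\frac1v
\]
and
\[
-\frac{v}{v+z}\res_{u=0}\frac{e^u(u+z)(\omega+\frac12)(\omega+1)}{u^3}
=-\frac1{2v}-\frac1{v+z}\Big(\frac1v+\frac{5z-v}{12}+\frac{vz}{24}\Big).
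\]
Now write $(v+z)^{-1}=\int_0^\infty e^{-(v+z)x}dx$. Integration against $\widehat P(v)e^{-vx}dv/2\pi i$ turns $1/v$, $1$ and $v$ into $\int_x^\infty P$, $P(x)$ and $-P'(x)$, and the last two rules hold for $z$ as well. With $I=\int_0^\infty P$ we obtain
\begin{align*}
\MM(H_1)&\to-\widetilde W(1)\Big(\frac{P(0)}2+I\Big),\\
\MM\Big(H_1\frac{\zeta'B}{\LL}\Big)&\to-\widetilde W(1)\Big(\frac{P(0)I}2+\frac{I^2}2+\frac{P(0)^2}6+\frac1{24}\int_0^\infty P'(x)^2dx\Big).
\end{align*}
Lemma \ref{L1} now shows that $S/T\LL\to\widetilde W(1)\Delta(P)$, where
\[
\Delta(P)=\Big(1-\frac{P(0)}2-I\Big)^2+\frac1{12}\Big(P(0)^2+\int_0^\infty P'(x)^2dx\Big).
\]

Take $0\le W\le1$, supported in $(0,1+\ep)$ and equal to $1$ on $[\ep,1]$. On RH,
\[
N(2\pi T)-N^*(2\pi T)\le N(2\pi\ep T)+S.
\]
Since $N(2\pi T)\sim T\LL$ and $\ep$ is arbitrary, it follows that $1-\kappa^*\le\Delta(P)$.

Finally let $P_0(x)=\frac89(1-2x)(1+x)$ on $[-1,\frac12]$ and $P_0(x)=0$ elsewhere. Up to normalisation this is the choice made in \cite{CGG}. Then
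\[
\Delta(P_0)=\Big(1-\frac49-\frac7{27}\Big)^2+\frac1{12}\cdot\frac{64}{81}\Big(1+\frac{13}6\Big)=\frac8{27}.
\]
Translating $P_0$ slightly to the left and convolving with a narrow smooth bump gives admissible functions $P$, each with some $\vartheta<1/2$, such that $P\to P_0$ uniformly and $P'\to P_0'$ in $L^2$. Hence $1-\kappa^*\le8/27$.
\end{proof}

\section{Proof of Lemma \ref{L2}}

Write $A(s)=\sum a(m)m^{-s}$. The function $a$ is multiplicative, and
\[
|a(m)|\le d_5(m)m^{1/(2\LL)},
\]
where $d_5$ is the fivefold divisor function. The twist $A(s,\psi)=\sum a(m)\psi(m)m^{-s}$ is given by \eqref{Adef} with $L(\cdot,\psi)$ in place of $\zeta$. We denote its Euler factors by $A_p(s,\psi)$.

\subsection{Initial transformations}

For $\xi>0$, $s=c+it$ and $t=2\pi Tx\asymp T$, Stirling's formula gives
\[
\chi(1-s)(T\xi)^{-s}=T^{-1/2}\xi^{-c}x^{c-1/2}\,e\Big(Tx\log\frac x\xi-Tx-\frac18\Big)\big(1+O(T^{-1})\big).
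\]
The function $x\log(x/\xi)-x$ is stationary only at $x=\xi$, where it has value $-\xi$ and second derivative $1/\xi$. We use stationary phase when $\xi$ lies in a fixed compact neighbourhood of the support of $W$, and integrate by parts once otherwise. Uniformly in $\xi$ this yields
\[
\frac1{2\pi}\int w(t)\chi(1-s)(T\xi)^{-s}dt=W(\xi)e(-T\xi)+O(T^{-1/2}\xi^{-c}).
\]
Taking $\xi=m/kT$ and summing, we get
\begin{equation}\label{additive}
\MM(A)=\sum_{k\le y}\sum_{m\ge1}\frac{b(k)a(m)}{kT}\,e\Big(-\frac mk\Big)W\Big(\frac m{kT}\Big)+O(yT^{-1/2}\LL^5).
\end{equation}

For squarefree $k$ and every integer $m$ we have
\begin{equation}\label{gauss}
e\Big(-\frac mk\Big)=\frac1{\varphi(k)}\sum_{qr=k}c_r(m)\sumstar_{\psi\bmod q}\tau(\bar\psi)\psi(-m)\bar\psi(r).
\end{equation}
Here the star restricts to primitive characters, $\tau$ is the Gauss sum and $c_r$ is the Ramanujan sum. Indeed, by orthogonality the left side is the average of
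\[
\sum_{\substack{n\bmod k\\(n,k)=1}}\bar\psi(n)e(-nm/k)
\]
over the $\varphi(k)$ primitive characters of conductor $q\mid k$. The substitution $n=n_1r+n_2q$ factors this sum as $\bar\psi(r)\cdot\tau(\bar\psi)\psi(-m)\cdot c_r(m)$.

We insert \eqref{gauss} into \eqref{additive}, and express $W$ and $P$ through $\widetilde W(s)$ and $\widehat P(v)$ on the lines $\sigma=c$ and $\re v=2$. The factor $\bar\psi(r)$ enforces $(q,r)=1$, so $r$ and $m$ may run freely. Their sum is
\[
\sum_{r,m\ge1}\frac{\mu(r)\bar\psi(r)r^{s-1-v/\LL}}{\varphi(r)}\,\frac{c_r(m)a(m)\psi(m)}{m^s}=A(s,\psi)E(s,\psi),
\]
where
\begin{equation}\label{Edef}
E(s,\psi)=\prod_p\bigg\{1+\bar\psi(p)p^{s-1-v/\LL}\Big(\frac{p}{(p-1)A_p(s,\psi)}-1\Big)\bigg\}.
\end{equation}
This follows on comparing Euler factors, since $c_p(m)$ is $p-1$ if $p\mid m$ and $-1$ otherwise. The series of absolute values has Euler factors $1+O(p^{-1-1/(2\LL)})$, which justifies the interchanges. We arrive at
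\begin{equation}\label{split}
\MM(A)=\frac1{2\pi i}\int_{(2)}\widehat P(v)\sum_{q\le y}\frac{\mu(q)q^{-v/\LL}}{\varphi(q)}\sumstar_{\psi\bmod q}\psi(-1)\tau(\bar\psi)J_\psi\,dv+O(yT^{-1/2}\LL^5),
\end{equation}
with
\[
J_\psi=\frac1{2\pi i}\int_{(c)}\widetilde W(s)(qT)^{s-1}A(s,\psi)E(s,\psi)\,ds.
\]

In the strip $1/2\le\sigma\le c$ the function $1/A_p(s,\psi)$ is holomorphic and equals $1+O(p^{-\sigma+1/(2\LL)})$. The factors in \eqref{Edef} are therefore $1+O(p^{-1-1/\LL})$. Hence $E$ is holomorphic there, and
\begin{equation}\label{Ebound}
E(s,\psi)\ll\LL^{C_0}\qquad(1/2\le\sigma\le c)
\end{equation}
uniformly in all the parameters, for an absolute constant $C_0$.

\subsection{The main term}

For $q=1$ we drop $\psi$ from the notation, and write $s=1+u/\LL$ and $s'=1+v/\LL$, so that $\re u=1$. The factors in \eqref{Edef} are
\[
E_p(s)=1+p^{s-s'-1}-a(p)p^{-s'}+O(p^{-3/2}).
\]
Thus $E(s)=G\,\zeta(1+s'-s)/A(s')$, where $G=\prod_pG_p$ and
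\[
G_p=(1-p^{s-s'-1})A_p(s')E_p(s)=1+O(p^{-3/2})
\]
uniformly. In particular $G\ll1$. If $T\to\infty$ with $u,v,\alpha_j,z$ fixed, then $A_p(s)$ and $A_p(s')$ tend to $p/(p-1)$ and $E_p(s)\to1$. So each $G_p\to1$, and hence $G\to1$.

With $Z(x)=\LL^{-1}\zeta(1+x/\LL)$ we now have
\[
J=\frac1{2\pi i}\int_{(1)}\widetilde W\Big(1+\frac u\LL\Big)e^u\,G\,Z(v-u)\frac{Z(v)Z(v+z)}{Z(u)Z(u+z)}\prod_{j=1}^3\frac{Z(u+\alpha_j)}{Z(v+\alpha_j)}\,du.
\]
Since $Z(x)\to1/x$, the integrand tends to $\widetilde W(1)e^uR(u)/\big(R(v)(v-u)\big)$. The classical bounds $1\ll|(s-1)\zeta(s)|\ll|s|^2$ for $1<\sigma\le2$ give
\[
1\ll|xZ(x)|\ll(1+|x|/\LL)^2\qquad(1/2\le\re x\le3).
\]
We also have $|u|\ll|v||v-u|$, $|u+z|\le|u|(1+|z|)$ and $\widetilde W(1+u/\LL)\ll(1+|u|/\LL)^{-8}$. The integrand is therefore $O\big(|u|^{-2}|v|^C(1+|z|)^C\big)$, uniformly in $T$. By dominated convergence, the term $q=1$ of \eqref{split} satisfies both assertions of Lemma \ref{L2}.

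\subsection{The large sieve}

For $2\le Q\le y$ and a function $g$ of $\psi$, put
\[
\|g\|_k=\bigg(Q^{-2}\sum_{Q<q\le2Q}\ \sumstar_{\psi\bmod q}|g(\psi)|^k\bigg)^{1/k}.
\]
The underlying measure has total mass $O(1)$. The large sieve \cite[Theorem 7.13]{IK} gives, for any complex numbers $\beta_n$,
\[
\Big\|\sum_{n\le x}\beta_n\psi(n)\Big\|_2^2\ll\Big(1+\frac x{Q^2}\Big)\sum_{n\le x}|\beta_n|^2.
\]
We need three consequences. In the first two, $|\beta_n|\le d_5(n)n^{1/(2\LL)}$ and $x\ge1$.

On $\sigma=c$, the part $M<n\le2M$ of $\sum\beta_n\psi(n)n^{-s}$ has $2$-norm
\[
\ll(Q^{-1}+M^{-1/2})M^{-1/(2\LL)}(\log2M)^{12}.
\]
Summing over $M=x,2x,4x,\dots$ gives
\begin{equation}\label{tail}
\Big\|\sum_{n>x}\beta_n\psi(n)n^{-s}\Big\|_2\ll(Q^{-1}+x^{-1/2})\LL^{13}\qquad(\sigma=c).
\end{equation}
Next, applying the large sieve to the $k$-th power of a Dirichlet polynomial, for fixed $k$, gives
\begin{equation}\label{head}
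\Big\|\sum_{n\le x}\beta_n\psi(n)n^{-s}\Big\|_{2k}\ll x^\ep\Big(1+\frac{x^k}{Q^2}\Big)^{1/(2k)}\qquad(\sigma\ge1/2).
\end{equation}

The third consequence is a weak form of Huxley's eighth moment bound (see \cite{H} or \cite[Theorem 7.34]{IK}), namely
\begin{equation}\label{eighth}
\|L(s,\psi)\|_8\ll Q^\ep|s|\qquad(\sigma\ge1/2).
\end{equation}
We recall the proof. On $\sigma=1/2$ the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} bounds $|L(s,\psi)|$ by two sums $|\sum\psi(n)n^{-s}\phi(n)|$, with smooth weights satisfying $\phi(x),\,x\phi'(x)\ll(1+x/\sqrt{q|s|})^{-1}$. By partial summation,
\[
L(s,\psi)\ll\int_1^\infty\Big|\sum_{n\le x}\psi(n)n^{-s}\Big|\Big(1+\frac x{\sqrt{Q|s|}}\Big)^{-1}\frac{dx}x.
\]
Minkowski's inequality and \eqref{head} with $k=4$ now give \eqref{eighth} on this line. The maximum principle extends it to $\sigma\ge1/2$, where $\|L(s,\psi)/s\|_8^8$ is subharmonic and bounded.

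\subsection{The Vaughan identity}

Fix $0<\delta<1$ with $\vartheta(1+\delta/2)<1/2$. We claim that
\begin{equation}\label{large}
Q^{3/2}\|J_\psi\|_1\ll Q^{-\delta/2}\LL^{C_0+26}+(1+|z|)Q^{1+\delta/2}T^{-1/2+\ep}.
\end{equation}
Let $D=L(s,\psi)L(s+z/\LL,\psi)$ be the denominator of $A=A(s,\psi)$, so that $AD$ is a product of three $L$-functions. Let $U$ be the part $n\le Q^2$ of the Dirichlet series for $A$, and let $V$ be the part $n\le Q^{1+\delta}$ of the series for $1/D$. We split $J_\psi$ by means of the identity of Vaughan \cite{V}, in the form
\[
A=(A-U)(1-DV)+\big(U+(AD)V-UDV\big).
\]

The first term stays on $\sigma=c$. Its two factors are tails of the kind in \eqref{tail}, with $x=Q^2$ and $x=Q^{1+\delta}$. By Cauchy's inequality,
\[
\|(A-U)(1-DV)\|_1\ll Q^{-1}\cdot Q^{-(1+\delta)/2}\LL^{26}.
\]
With \eqref{Ebound} this gives the first term of \eqref{large}.

The second term is entire and grows polynomially in $t$. We move its integral to $\sigma=1/2+1/\LL$, where \eqref{eighth} applies to all five $L$-functions. By \eqref{head} we have $\|U\|_2\ll T^\ep$ and $\|V\|_4\ll Q^{\delta/2}T^\ep$. Since $\frac38+\frac14\le1$ and $\frac12+\frac28+\frac14=1$, H\"older's inequality gives
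\[
\|U+(AD)V-UDV\|_1\ll(1+|z|)|s|^3Q^{\delta/2}T^\ep.
\]
The factor $|s|^3$ is absorbed by $\widetilde W(s)$; this is where the smoothing is essential. As $(qT)^{s-1}\ll(QT)^{-1/2}$, we obtain the second term of \eqref{large}.

\subsection{Deduction of Lemma \ref{L2}}

We have $|\tau(\bar\psi)|/\varphi(q)\ll q^{-1/2}\LL$. By \eqref{split} and Section 3.2, it is therefore enough to show that, uniformly in $v$ and the $\alpha_j$,
\begin{equation}\label{goal}
\sum_{1<q\le y}q^{-1/2}\sumstar_{\psi\bmod q}|J_\psi|\ll(1+|z|)^C\LL^{-2}.
\end{equation}
Put $K=2(C_0+28)/\delta$. Summing \eqref{large} over $Q=2^j\LL^K\le y$ disposes of the range $q>\LL^K$, by our choice of $\delta$.

Now let $1<q\le\LL^K$. Trivial estimation on $\sigma=c$ shows that these $q$ contribute $O(\LL^C)$, which suffices if $|z|>\LL$. Suppose that $|z|\le\LL$. By Siegel's theorem and the standard bounds in the classical zero-free region \cite[Theorem 11.4 and Corollary 11.15]{MV}, we have
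\[
L(s,\psi)^{\pm1}\ll\LL\qquad(\sigma\ge1-2\LL^{-1/2},\ |t|\le2\LL)
\]
for all these characters once $T$ is large. We move the part $|t|\le\LL$ of the contour in $J_\psi$ to $\sigma=1-\LL^{-1/2}$. On the whole new contour $A(s,\psi)E(s,\psi)\ll\LL^C$ and $(qT)^{s-1}\ll1$. On the displaced segment $|(qT)^{s-1}|\le\exp(-\LL^{1/2})$, and elsewhere $|t|\ge\LL$, so that the rapid decay of $\widetilde W$ applies. Hence $J_\psi\ll_j\LL^{-j}$ for every $j$. This proves \eqref{goal}, and with it Lemma \ref{L2}. \qed

\end{document}
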